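\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\rd}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\vh}{\hat p}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\title[Global existence for the $2$-D and $2\frac12$-D Vlasov-Maxwell system]{A short proof of global existence for the relativistic Vlasov-Maxwell system in the $2$-D and $2\frac12$-D cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luk and Strain proved that the relativistic Vlasov-Maxwell system in two and in two and a half dimensions has global solutions for large data whose momentum support need not be compact. We give a short, self-contained proof which treats both cases at once. It uses no Strichartz estimates, no propagation of higher moments and no energy flux through light cones. The main step is a sublinear bound for the work done by the electric field on one particle. The proof needs fewer assumptions on the data, and it improves the bound $Ce^{Ct^k}$ for the electromagnetic field to $C(1+t)^k$.
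\end{abstract}

\maketitle

\section{Introduction}

A plasma in which collisions can be neglected is modelled by the relativistic Vlasov-Maxwell system. We are concerned with its Cauchy problem when the unknowns depend on only two space variables. The particle density $f(t,x,p)\ge0$ is then a function of $t\ge0$, $x\in\R^2$ and $p\in\R^n$, where $n=2$ (the 2D case) or $n=3$ (the $2\frac12$D case). The fields $E(t,x)$ and $B(t,x)$ take values in $\R^3$, with $E_3=B_1=B_2=0$ if $n=2$. We identify $\R^2$ with $\R^2\times\{0\}$, and we regard functions of $x$ as functions on $\R^3$ that are independent of $x_3$. The equations are
\begin{gather}
\rd_tf+\vh\cdot\nab_xf+F\cdot\nab_pf=0,\qquad F=E+\vh\times B,\label{vlasov}\\
\rd_tE=\nab_x\times B-j,\qquad \rd_tB=-\nab_x\times E,\label{maxwell}\\
\nab_x\cdot E=\rho,\qquad \nab_x\cdot B=0,\label{constraints}
\end{gather}
where
$$
p_0=\sqrt{1+|p|^2},\qquad \vh=\frac p{p_0},\qquad (\rho,j)=4\pi\int_{\R^n}(1,\vh)f\,dp.
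$$
The initial data $(f_0,E_0,B_0)$ are required to satisfy \eqref{constraints}. The characteristics of \eqref{vlasov} are the solutions of
\begin{equation}\label{char}
\dot X=(\hat V_1,\hat V_2,0),\qquad \dot V=E(t,X)+\hat V\times B(t,X).
\end{equation}
Note that $X$ stays in the plane $\{x_3=0\}$ in both cases.

Glassey and Schaeffer \cite{GS2.5D,GS2D} established global existence when the momentum support of $f_0$ is compact. Their argument bounds the field by $P\log P$, where $P$ is the size of that support, and leads to a double exponential bound in time. The restriction on the support was removed by Luk and Strain, whose result is in outline the following.

\begin{theorem}[Luk-Strain {\cite[Theorems 1.2 and 1.6]{LS1}}]\label{LS.thm}
Let $0\le f_0\in C^1$ have a finite moment $\iint p_0^Nf_0\,dp\,dx$ of some order $N>13$, and let \eqref{H.sob} and \eqref{H.dec} below hold. Assume also that $\nab_{x,p}f_0$ is bounded and, if $n=3$, that $f_0$ obeys two further weighted bounds, one on its gradient and one on its decay in $p_3$. Then there is a unique global solution, it keeps the regularity \eqref{H.sob}, and $\|(E,B)(t)\|_{L^\infty}\le Ce^{Ct^k}$ for some $C,k>0$.
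\end{theorem}

The proof in \cite{LS1} propagates the $N$-th moment by means of inhomogeneous Strichartz estimates. Before these can be applied, the field is split into good and bad components, and the good ones are controlled by the energy flux through a family of cones. The $2\frac12$D case needs a second, longer set of kernel estimates.

In this paper we prove Theorem \ref{LS.thm}, in a stronger form, without any of these steps. We quote only textbook facts: Sobolev inequalities, Gronwall's inequality and the theory of linear wave and transport equations.

We mention two related works. Hernandez, Patel and Salguero \cite{HPS} bound the extent of a compact 2D momentum support in one direction by its extent in the other. Global existence in three dimensions, for smooth compactly supported $f_0$, was recently obtained in \cite{O} by a much longer argument. That theorem does not cover the present data, which have unbounded momentum support and, viewed in $\R^3$, infinite energy. We do not use it.

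\subsection{Notation}
We write $K=(E,B)$ and $\jb v=\sqrt{1+|v|^2}$. The kinetic energy density is $e(t,x)=\int p_0f\,dp$. With the weight $w=p_0^{n/2}\log(1+p_0)$, put
$$
\|f\|_k=\sum_{|\alpha|\le k}\|w\,\rd_{x,p}^\alpha f\|_{L^2_{x,p}},\qquad
\cN_k(t)=\|f(t)\|_k+\|K(t)\|_{H^k(\R^2)}.
$$
An integer $D\ge3$ is fixed throughout. A \emph{solution on $[0,T]$} is a solution of \eqref{vlasov}--\eqref{constraints} with $\cN_D\in L^\infty(0,T)$. For $R>0$ let
$$
g_R(x,p)=\sup_{|z|\le R,\ |q|\le R}\big(f_0+|\nab_{x,p}f_0|\big)(x+z,p+q).
$$

\subsection{Main result}

\begin{theorem}\label{main}
Let $n=2$ or $n=3$. Suppose that $(f_0,E_0,B_0)$ satisfies \eqref{constraints}, that $0\le f_0\in C^1$, and that
\begin{gather}
\iint p_0f_0\,dp\,dx<\infty,\label{H.en}\\
\|f_0\|_D+\|K_0\|_{H^D}<\infty,\label{H.sob}\\
\Big\|\int p_0^3\,g_R\,dp\Big\|_{L^\infty_x}<\infty\quad\text{for every }R>0.\label{H.dec}
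\end{gather}
Then there is a unique global solution. For every $T>0$ it satisfies
$$f\in L^\infty\big([0,T];H^D(w^2\,dp\,dx)\big),\qquad E,B\in L^\infty\big([0,T];H^D\big).$$
Moreover,
\begin{equation}\label{growth}
\|E(t)\|_{L^\infty}+\|B(t)\|_{L^\infty}\le C(1+t)^k,
\end{equation}
where $k$ is an absolute constant and $C$ depends only on the data.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains both main theorems of \cite{LS1}. The moment of order $N>13$ is replaced by the energy \eqref{H.en}. Conditions \eqref{H.sob} and \eqref{H.dec} are among the hypotheses of \cite{LS1}, and the remaining hypotheses there are dropped.
\end{remark}

\begin{remark}
By \eqref{growth}, a compact momentum support grows at most polynomially in time. To our knowledge this is new as well. We have not tried to optimize $k$.
\end{remark}

\subsection{Strategy of proof}

\subsubsection{Energy increments}
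Let $P-1$ be the largest change in the energy $\jb V$ of a particle during $[0,T]$. On the interval of existence this is finite, whatever the support of $f_0$. Particles with $p_0\ge2P$ retain their initial decay and are harmless, and a crude estimate gives $\|K\|_{L^\infty}\ls P^{9/2}$. Everything therefore reduces to an inequality $P\ls P^\theta$ with $\theta<1$. Increments have been used in place of the support before, for instance in \cite{P12} and \cite{LS2}.

\subsubsection{The work along a characteristic}
We use the \emph{three-dimensional} representation of the field, due to Glassey and Strauss \cite{GS86}, in both cases. It integrates over a backward cone, parametrized by $y=r\om\in\R^3$, and both of its terms are governed by
\begin{equation}\label{sigma}
\sigma(t,x,\om)=\int_{\R^n}\frac{f(t,x,p)}{p_0(1+\vh\cdot\om)}\,dp.
\end{equation}
In the 2D case we show that $\sigma\ls(1+e)^{1/6}(P/|\om_3|)^{5/6}$. This is sublinear in $P$, at the price of a power of $e$.

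As the vertex moves along a characteristic, the cones sweep out a spacetime region. There $e$ and $|K|^2$ are integrable by conservation of energy. Since they do not depend on $y_3$, they remain integrable against the singular weight $|y_3|^{-7/8}$, which absorbs the singularity of $\sigma$. The Jacobian $J=1+\dot X\cdot\om$ of the sweeping map may be small. But the nonlinear part of the electric kernel is orthogonal to $\om$, so its work gains a factor $\sqrt J$, exactly enough to pay for the factor $|K|$ that it contains. What remains is integrable, and one application of Young's inequality finishes the estimate.

The change of variables is Pallard's \cite{P05}; see also \cite{LS0}. The orthogonality was exploited by Pallard in \cite{P15}. Both tools, and the gain $\sqrt J$, also appear in \cite{O}. Bounds for $\sigma$ by moments of $f$ go back to \cite{GS2D} and \cite{LS1}. Our contribution is the combination just described.

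\subsubsection{The two-and-one-half dimensional case}
Here the bound for $\sigma$ loses a power of the largest increment $Q$ of $V_3$. Glassey and Schaeffer \cite{GS2.5D} found a conservation law for $V_3$ and used it to bound $Q$ a priori. We use the same law. Since we have room in the exponent, $Q\ls P^{1/30}$ suffices, and this follows from the energy by a crude form of the Brezis-Gallouet argument \cite{BG}.

\subsubsection{Estimates for the first derivatives}
Once $K$ is bounded, we prove a logarithmic bound for $\nab_xK$, as in \cite{GS86,BGP,LS1}. One further integration by parts is enough, and no explicit formula for the resulting kernels is needed.

\subsection{Outline of the paper}
Section \ref{sec.cons} records the conservation laws. Section \ref{sec.loc} contains the local theory, which follows \cite[Section 5]{LS1} and is included for completeness. Theorem \ref{main} is proved in Section \ref{sec.glob}, where the main estimate is Proposition \ref{prop.work}.

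\section{Conservation laws}\label{sec.cons}

We first note two consequences of \eqref{H.dec}. We have $g_R(x,p)\le g_{R+1}(x',p')$ whenever $|x-x'|\le1$ and $|p-p'|\le1$. Averaging in $x'$ and $p'$ shows that at every point
\begin{equation}\label{decay}
\int p_0^3\,g_R\,dp\le C_R,\qquad g_R\le C_R\,p_0^{-3}.
\end{equation}

Let $(f,K)$ be a solution on $[0,T]$ with data as in Theorem \ref{main}. Since $1/w\in L^2(\R^n)$,
\begin{equation}\label{current}
\|j\|_{H^k}\le C\|f\|_k.
\end{equation}
Thus $\rd_tK\in L^\infty_tH^2$, and by interpolation $K$ is continuous in time with values in $C^1_b(\R^2)$. The vector field in \eqref{char} is divergence free, and its Lipschitz constant is at most $C(1+\|K\|_{W^{1,\infty}})$. So its flow is $C^1$, preserves Lebesgue measure and transports $f$. In particular $f$ is $C^1$, and for $R\ge T(1+2\sup_{[0,T]}\|K\|_{L^\infty})$,
\begin{equation}\label{dom}
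0\le f\le g_R,\quad |\nab_{x,p}f(t)|\le L(t)\,g_R,\quad
L(t)=\exp\Big(C\int_0^t(1+\|K\|_{W^{1,\infty}})\,ds\Big).
\end{equation}
Together, \eqref{decay} and \eqref{dom} show that $j$ is continuous, so that $K$ is $C^1$ in $(t,x)$. They also justify the differentiations under the integral sign and the integrations by parts in Section \ref{sec.glob}.

\begin{proposition}\label{prop.energy}
The quantity $\frac12\|K(t)\|_{L^2}^2+4\pi\|e(t)\|_{L^1}$ is finite and constant.
\end{proposition}

\begin{proof}
Along a characteristic,
\begin{equation}\label{work}
\frac d{dt}\jb V=\hat V\cdot E(t,X).
\end{equation}
Integrating against $f_0\in L^1$ gives $4\pi\frac d{dt}\|e\|_{L^1}=\int j\cdot E\,dx$. By \eqref{maxwell}, $\frac12\frac d{dt}\|K\|_{L^2}^2=-\int j\cdot E\,dx$.
\end{proof}

The next identity is a form of the conservation law of \cite{GS2.5D}. It is trivial if $n=2$.

\begin{proposition}\label{prop.p3}
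Let $\Psi(t,x)=\int_0^tE_3(s,x)\,ds$. Then $|\nab_x\Psi|\le|B|+|B_0|$, and along every characteristic
$$
\frac d{dt}\big(V_3-\Psi(t,X)\big)=\big(\hat V\times B_0(X)\big)_3.
$$
\end{proposition}

\begin{proof}
By \eqref{maxwell}, $\rd_1\Psi=(B-B_0)_2$ and $\rd_2\Psi=-(B-B_0)_1$. Compare this with $\dot V_3=E_3+\hat V_1B_2-\hat V_2B_1$.
\end{proof}

\section{Local existence}\label{sec.loc}

Let $\cA=\|K\|_{W^{1,\infty}}+\|w\nab_{x,p}f\|_{L^\infty_xL^2_p}$. By Sobolev embedding in $x$, $\cA\le C\cN_3$.

\begin{proposition}\label{prop.local}
Data satisfying \eqref{constraints} and \eqref{H.sob} generate a unique solution on an interval $[0,T]$, where $T>0$ depends only on $D$ and on an upper bound for $\cN_D(0)$. If the maximal interval of existence $[0,T_*)$ is bounded, then $\int_0^{T_*}\cA\,dt=\infty$.
\end{proposition}

\begin{proof}
Let $K\in L^\infty_tH^D$ be any field, with $E_3=B_1=B_2=0$ if $n=2$, and let $\mathcal T=\rd_t+\vh\cdot\nab_x+F\cdot\nab_p$. The flow preserves measure and $|\nab w|\le Cw$, so
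\begin{equation}\label{L2}
\|h(t)\|_0\le\|h(0)\|_0+C\int_0^t\big(\|K\|_{L^\infty}\|h\|_0+\|\mathcal Th\|_0\big)\,ds.
\end{equation}
Let $\mathcal Tf=0$, $f(0)=f_0$ and $|\alpha|\le k\le D$. Then $|\mathcal T\rd^\alpha f|$ is bounded by a sum of terms $|\nab^lf|$ and $|\nab^iK||\nab^lf|$ with $1\le l\le k$ and $i+l\le k+1$. If $i\le1$ or $l=1$, the norm $\|\cdot\|_0$ of such a product is at most $C\cA\cN_k$. Otherwise $2\le i,l\le k-1$. In that case we apply $\|h\|_{L^4(\R^2)}^2\le C\|h\|_{L^2}\|\nab h\|_{L^2}$ to $|\nab^iK|$ and to $\|w\nab^lf\|_{L^2_p}$, and obtain the bound $C\cN_{k-1}\cN_k$. Hence
\begin{equation}\label{Ef}
\|f(t)\|_k\le\|f_0\|_k+C\int_0^t\big(1+\cA+\mathbf 1_{k\ge3}\,\cN_{k-1}\big)\cN_k\,ds.
\end{equation}
Let $\Gamma K$ solve \eqref{maxwell} with data $K_0$ and with the current of $f$. If $n=2$, it has the same form as $K$, since $j_3=0$. By \eqref{current},
\begin{equation}\label{EK}
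\|\Gamma K(t)\|_{H^k}\le\|K_0\|_{H^k}+C\int_0^t\|f\|_k\,ds.
\end{equation}

Suppose that $\|K\|_{H^D}\le2\cN_D(0)$ on $[0,T]$, with $T$ small in terms of $\cN_D(0)$. Then \eqref{Ef} and \eqref{EK} give $\|f\|_D\le2\cN_D(0)$ and $\|\Gamma K\|_{H^D}\le2\cN_D(0)$ on $[0,T]$. (One argues by continuity for smooth $K$ and $f_0\in C_c^\infty$, and passes to the weak limit.) For two such fields $K$ and $K'$,
$$\|\mathcal T(f-f')\|_0\le C\|K-K'\|_{L^2}\|w\nab_pf'\|_{L^\infty_xL^2_p}.$$
By \eqref{L2} and the linear estimate \eqref{EK} for the difference with $k=0$, the map $\Gamma$ is a contraction of this ball in the $L^\infty_tL^2_x$ metric once $T$ is small. The ball is complete in that metric. The fixed point is a solution, because $\rd_t\rho+\nab_x\cdot j=0$ propagates \eqref{constraints}. The same difference estimate gives uniqueness.

Finally, suppose that $T_*<\infty$ and $\cA\in L^1(0,T_*)$. Add \eqref{Ef} and \eqref{EK}, with $\Gamma K=K$, and apply Gronwall's inequality for $k=2,3,\dots,D$ in turn. Then $\cN_D$ is bounded on $[0,T_*)$, so the solution extends beyond $T_*$, a contradiction.
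\end{proof}

\section{Global existence}\label{sec.glob}

Let $(f,K)$ be the maximal solution for data as in Theorem \ref{main}, and fix $T<T_*$. In Sections \ref{sec.dec}--\ref{sec.work} all times lie in $[0,T]$, and $A\ls A'$ means $A\le C(1+T)^kA'$ with $k$ absolute and $C$ depending only on the data.

\subsection{Decomposition of the electromagnetic fields}\label{sec.dec}
Given $(t,x)$ and $y\in\R^3$ with $0<|y|\le t$, write
$$
r=|y|,\qquad\om=y/r,\qquad[h]=h(t-r,x+y,p).
$$
Double integrals $\iint$ in this section are taken over $|y|\le t$ and $p\in\R^n$. Put
$$
\la=1+\vh\cdot\om,\qquad u=\frac{\om+\vh}\la,\qquad U=(-u,\,u\times\vh)=(-u,\,\om\times u).
$$
We will often use the identity
\begin{equation}\label{lambda}
2\la=|\om+\vh|^2+p_0^{-2}.
\end{equation}
Since $\nab_y[f]=[\nab_xf]-\om[\rd_tf]$ and $\nab_p\cdot F=0$, the Vlasov equation gives
\begin{equation}\label{trade}
[\rd_tf]=-\frac1\la\big(\vh\cdot\nab_y[f]+\nab_p\cdot[Ff]\big),\qquad[\nab_xf]=\nab_y[f]+\om[\rd_tf].
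\end{equation}

\begin{proposition}[Glassey-Strauss \cite{GS86}]\label{prop.rep}
Let $a=U/(p_0^2\la)$ and $b=\nab_pU$. Then
\begin{equation}\label{rep}
K(t,x)=K_{\rm in}(t,x)+\iint\Big(\frac a{r^2}+\frac{b\,[F]}r\Big)[f]\,dp\,dy,
\end{equation}
where $b\,[F]=\sum_k[F_k]\,\rd_{p_k}U$ and $\|K_{\rm in}(t)\|_{W^{1,\infty}}\le C(1+t)$.
\end{proposition}

\begin{proof}
Let $h=\nab_xf+\vh\,\rd_tf$. Maxwell's equations imply
$$(\rd_t^2-\Delta)K=4\pi\int(-h,\,h\times\vh)\,dp.$$
By Kirchhoff's formula, $K$ is the sum of $\iint r^{-1}(-[h],[h]\times\vh)\,dp\,dy$ and a free wave. The free wave has data in $H^3\times H^2$ of $\R^2$, so its $H^3$ norm, and hence its $W^{1,\infty}$ norm, is at most $C(1+t)$. By \eqref{trade},
$$
[h]=\nab_y[f]-u\,\big(\vh\cdot\nab_y[f]+\nab_p\cdot[Ff]\big).
$$
Integration by parts in $p$ produces the term with $b$. For the integration by parts in $y$, we use $\vh\cdot\nab_y(r\la)=\la-p_0^{-2}$ and $\vh\cdot\nab_y\om=(\om+\vh-\la\om)/r$ to find
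$$
-\nab_y\frac1r+\vh\cdot\nab_y\frac{\om+\vh}{r\la}
=\frac\om{r^2}+\frac{\om+\vh-\la\om}{r^2\la}-\frac{(\om+\vh)(\la-p_0^{-2})}{r^2\la^2}=\frac u{p_0^2\la r^2}.
$$
This produces the term with $a$. There is no boundary term at $y=0$. The one at $|y|=t$ is
$$t\int_{S^2}\int(\vh-u,\,u\times\vh)\,f_0(x+t\om,p)\,dp\,d\om.$$
As $|u|\le2p_0$, its $W^{1,\infty}$ norm is at most $Ct$ by \eqref{decay}.
\end{proof}

For a function $\phi(\om,p)$, we write $\phi\in S(m)$ if
$$|\phi|+|\nab_p\phi|+r\sqrt\la\,|\nab_y\phi|\le Cm$$
with an absolute constant $C$. Clearly $S(m)S(m')\subset S(mm')$.

\begin{lemma}\label{lem.kernel}
The kernels $a$ and $b$ belong to $S\big(1/(p_0\la)\big)$. Moreover, $\om\cdot\rd_{p_k}u=0$.
\end{lemma}

\begin{proof}
We have $\om,\vh\in S(1)$ and $p_0^{-1}\in S(p_0^{-1})$. By \eqref{lambda}, $\om+\vh\in S(\sqrt\la)$. Next,
$$r\nab_y\la=\om+\vh-\la\om,\qquad p_0\,\rd_{p_k}\la=\om_k+\vh_k-\la\vh_k$$
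are both $O(\sqrt\la)$, and $p_0^{-1}\le\sqrt{2\la}$. Thus $\la^{-1}\in S(\la^{-1})$. It follows that $a\in S(p_0^{-2}\la^{-3/2})\subset S(1/(p_0\la))$. The claim for $b$ follows from $U=(-u,\om\times u)$ and
$$
\rd_{p_k}u=\frac{\mathbf e_k+\vh_k\om}{p_0\la}-\frac{(\om_k+\vh_k)(\om+\vh)}{p_0\la^2},
$$
where $\mathbf e_k$ is the $k$-th basis vector. The last assertion holds because $\om\cdot u=1$.
\end{proof}

\subsection{Estimates for the singularity}
Taking suprema over all characteristics and all $t\in[0,T]$, define
$$
P=1+\sup\big|\jb{V(t)}-\jb{V(0)}\big|,\qquad Q=1+\sup|V_3(t)-V_3(0)|.
$$
Both are finite, because $K$ is bounded on $[0,T]\times\R^2$. Recall $\sigma$ from \eqref{sigma}.

\begin{lemma}\label{lem.sigma}
We have
$$
\sigma\le CP^3\qquad\text{and}\qquad\sigma\le C(1+e)^{1/6}\Big(\frac{PQ^3}{|\om_3|}\Big)^{5/6}.
$$
\end{lemma}

\begin{proof}
Consider the characteristic through $(t,x,p)$. By \eqref{decay}, $f(t,x,p)\le C\jb{V(0)}^{-3}$. Also $p_0\le P\jb{V(0)}$ and $\jb{p_3}\le Q\jb{V(0)}$, and $p_0\le2\jb{V(0)}$ if $p_0\ge2P$. Therefore
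\begin{equation}\label{fpoint}
f\le CP^3p_0^{-3},\qquad f\le CQ^3\jb{p_3}^{-3},\qquad f\le Cp_0^{-3}\ \text{ if }p_0\ge2P.
\end{equation}
Let $\kappa=\jb{p+p_0\om}$. By \eqref{lambda}, $\sigma=2\int p_0\kappa^{-2}f\,dp$. Choose orthonormal coordinates $p=(p',p'')\in\R\times\R^{n-1}$ in which the $p''$ axes are orthogonal to $\om$. Then $\kappa\ge\jb{p''}$, so
$$
\int p_0^{-2}\kappa^{-2}\,dp\le\int\jb{p'}^{-3/2}\jb{p''}^{-5/2}\,dp\le C.
$$
With \eqref{fpoint}, this proves the first bound. It also shows that the region $p_0\ge2P$ contributes at most $C$ to $\sigma$.

For the region $p_0\le2P$, rotate the horizontal plane so that $\om_2=0$. Then
$$\kappa\ge\jb{p_2},\qquad p_0|\om_3|\le|p_3|+|p_3+p_0\om_3|\le\jb{p_3}\,\kappa,$$
and consequently
$$
p_0\kappa^{-2}=p_0^{1/6}\,(p_0/\kappa)^{5/6}\,\kappa^{-7/6}\le p_0^{1/6}\Big(\frac{\jb{p_3}\jb{p_2}^{-7/5}}{|\om_3|}\Big)^{5/6}.
$$
By H\"older's inequality for the measure $f\,dp$, this region contributes at most
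$$
2e^{1/6}\Big(\frac1{|\om_3|}\int_{|p_1|\le2P}\jb{p_3}\jb{p_2}^{-7/5}f\,dp\Big)^{5/6}.
$$
The last integral is at most $CPQ^3$, by the second bound in \eqref{fpoint}. (If $n=2$, then $p_3=0$ and there is no integration in $p_3$.)
\end{proof}

\subsection{Bounds for $K$ and $Q$ in terms of $P$}

\begin{proposition}\label{prop.crude}
Let $M=\|K\|_{L^\infty([0,T]\times\R^2)}$. Then $M\ls P^{9/2}$ and $Q\ls P^{1/30}$.
\end{proposition}

\begin{proof}
By \eqref{rep}, Lemma \ref{lem.kernel} and the first bound of Lemma \ref{lem.sigma},
$$
|K(t,x)|\ls P^3\Big(1+\int_{|y|\le t}\frac{[|K|]}r\,dy\Big).
$$
Project each sphere $|y|=r$ to the plane, and use H\"older's inequality and Proposition \ref{prop.energy}:
$$
\int_{|y|\le t}\frac{[|K|]}r\,dy=2\int_0^t\!\int_{|z|<r}\frac{|K|(t-r,x+z)}{\sqrt{r^2-|z|^2}}\,dz\,dr
\le C\int_0^tr^{1/3}\|K(t-r)\|_{L^3}\,dr\ls M^{1/3}.
$$
Thus $M\ls P^3(1+M^{1/3})$, which gives $M\ls P^{9/2}$.

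By Propositions \ref{prop.energy} and \ref{prop.p3}, $\|\Psi(t)\|_{L^{300}}\le C\|\Psi(t)\|_{H^1}\ls1$ and $|\nab_x\Psi|\le2M\ls P^5$. Comparing $\Psi$ with its average over a disc of radius $P^{-5}$, we get
$$
|\Psi|\le P^{-5}\|\nab_x\Psi\|_{L^\infty}+CP^{10/300}\|\Psi\|_{L^{300}}\ls P^{1/30}.
$$
The bound for $Q$ now follows from the identity in Proposition \ref{prop.p3}.
\end{proof}

\subsection{The work along a characteristic}\label{sec.work}

\begin{proposition}\label{prop.work}
Every characteristic satisfies
$$\int_0^T|\hat V\cdot E(t,X)|\,dt\ls P^{11/12}.$$
\end{proposition}

\begin{proof}
We apply \eqref{rep} at $x=X(t)$. Put $J=1+\dot X\cdot\om$, and let $\nu=\nu(t)$ be a unit vector in the plane $\R^2$ that is orthogonal to $\dot X(t)$. Since $\hat V_3^2\le1-|\dot X|^2$, we have $|\om+\dot X|^2+\hat V_3^2\le2J$. Hence
\begin{equation}\label{angles}
|\om+\hat V|+|\om_3|+|\om\cdot\nu|\le C\sqrt J.
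\end{equation}
By Lemma \ref{lem.kernel},
$$|\hat V\cdot\rd_{p_k}u|=|(\om+\hat V)\cdot\rd_{p_k}u|\le\frac{C\sqrt J}{p_0\la}.$$
Therefore, with $[\sigma]=\sigma(t-r,X(t)+y,\om)$,
\begin{equation}\label{force}
|\hat V\cdot E(t,X)|\ls1+\int_{|y|\le t}\frac{[\sigma]}r\Big(\frac1r+\sqrt J\,[|K|]\Big)\,dy.
\end{equation}

We bound the integrand pointwise in terms of
$$G=r^{-2}+J\big(1+[e]+[|K|^2]\big).$$
The last factor in \eqref{force} is at most $2G^{1/2}$. Since $PQ^3\ls P^{11/10}$, Lemma \ref{lem.sigma} gives
$$[\sigma]\ls P^{11/12}(G/J)^{1/6}|\om_3|^{-5/6}.$$
By \eqref{angles}, $J^{-1/6}\le C|\om_3|^{-1/24}|\om\cdot\nu|^{-7/24}$. So the integrand in \eqref{force} is
\begin{align*}
&\ls P^{11/12}\,G^{2/3}\,r^{-1}|\om_3|^{-7/8}|\om\cdot\nu|^{-7/24}\\
&=P^{11/12}\,|y_3|^{-7/8}\,G^{2/3}\big(r^{1/2}|y\cdot\nu|^{-7/8}\big)^{1/3}\\
&\le P^{11/12}\,|y_3|^{-7/8}\big(G+r^{1/2}|y\cdot\nu|^{-7/8}\big).
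\end{align*}
Now $J\le2$, and $y_3$ and $y\cdot\nu$ are orthogonal coordinates, so
$$\int_{|y|\le T}|y_3|^{-7/8}\big(r^{-2}+J+r^{1/2}|y\cdot\nu|^{-7/8}\big)\,dy\ls1.$$

It remains to integrate $J|y_3|^{-7/8}\big[e+|K|^2\big]$ over $|y|\le t\le T$. Consider the map
$$(t,y)\mapsto(s,z)=\big(t-|y|,\ X(t)+y\big).$$
Its Jacobian is $1+\dot X\cdot\om=J$. It is injective, because $s=t-|z-X(t)|$ is strictly increasing in $t$ for fixed $z$. Moreover $z_3=y_3$, and $e+|K|^2$ does not depend on $z_3$. Proposition \ref{prop.energy} thus gives
\begin{multline*}
\int_0^T\!\!\int_{|y|\le t}J\,|y_3|^{-7/8}\big[e+|K|^2\big]\,dy\,dt\\
\le\int_{-T}^T|z_3|^{-7/8}\,dz_3\int_0^T\!\!\int_{\R^2}\big(e+|K|^2\big)\,dz_1\,dz_2\,ds\ls1.\qedhere
\end{multline*}
\end{proof}

By \eqref{work} and Proposition \ref{prop.work}, $P\ls P^{11/12}$. Since $P$ is finite, $P\ls1$. Proposition \ref{prop.crude} then gives $M\ls1$, that is,
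\begin{equation}\label{Kbound}
\|K(t)\|_{L^\infty}\le C(1+t)^k\qquad\text{for all }t<T_*.
\end{equation}

\subsection{Higher regularity}
From now on we suppose that $T_*<\infty$, and implicit constants depend on the data and on $T_*$. By \eqref{Kbound}, the bounds \eqref{dom} hold on all of $[0,T_*)$ with one value of $R$. In particular $\int p_0^3f\,dp\ls1$, and so $|\rd_tK|\ls1+|\nab_xK|$ by \eqref{maxwell}.

\begin{proposition}\label{prop.grad}
We have $\|\nab_xK(t)\|_{L^\infty}\ls1$ for $t<T_*$.
\end{proposition}

\begin{proof}
Let $\Lambda(t)=\int_0^t\|\nab_xK\|_{L^\infty}\,ds$ and $\delta=1/L(t)\le1$. Then $\log(1/\delta)\ls1+\Lambda(t)$. Let $\chi=\chi_0(r/\delta)$, where $\chi_0$ is a fixed smooth function which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Differentiating \eqref{rep} in $x_i$ gives
$$
\rd_iK=\rd_iK_{\rm in}+\iint\frac{b\,[\rd_iF]}r[f]+\iint\frac{(1-\chi)a}{r^2}[\rd_if]+\iint c\,[\rd_if],
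\qquad c=\frac{\chi a}{r^2}+\frac{b\,[F]}r.
$$
We have $|a|+|b|\le Cp_0$. So the first integral is $\ls\Lambda(t)$, and the second is $\ls\delta L(t)=1$, by \eqref{decay} and \eqref{dom}. In the third we insert \eqref{trade} and integrate by parts:
\begin{multline}\label{ibp}
\iint c\,[\rd_if]=\int_{|y|=t}\int\frac{\om_ic}\la\,f_0(x+y,p)\,dp\,dS_y\\
+\iint\Big(-\rd_{y_i}c+\vh\cdot\nab_y\frac{\om_ic}\la+[F]\cdot\nab_p\frac{\om_ic}\la\Big)[f]\,dp\,dy.
\end{multline}
There is no boundary term at $y=0$, where $c=O(1/r)$.

Let $\phi$ be $a$ or $b$, and let $\psi=\om_i\phi/\la$. By Lemma \ref{lem.kernel} and \eqref{lambda}, $|\phi|+r|\nab_y\phi|\le Cp_0^2$ and $\psi\in S(p_0^3)$. Since $\psi$ does not depend on $r$,
$$r\,|\vh\cdot\nab_y\psi|=r\,|(\om+\vh)\cdot\nab_y\psi|\le r\sqrt{2\la}\,|\nab_y\psi|\le Cp_0^3.$$
For the other factors in $c$, we have $|\nab_y\chi|\le C/r$, $|F|+|\nab_pF|\ls1$ and $|\nab_y[F]|\ls1+\|\nab_xK(t-r)\|_{L^\infty}$. It follows that the kernel of the boundary term in \eqref{ibp} is $\ls p_0^3\,t^{-2}$, and that the kernel of the other term is
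$$
\ls p_0^3\Big(\frac{\mathbf 1_{r\ge\delta}}{r^3}+\frac1{r^2}+\frac{\|\nab_xK(t-r)\|_{L^\infty}}r\Big).
$$
Hence \eqref{ibp} is $\ls1+\log(1/\delta)+\Lambda(t)$. Altogether $\|\nab_xK(t)\|_{L^\infty}\ls1+\Lambda(t)$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}
If $T_*<\infty$, then \eqref{Kbound} and Proposition \ref{prop.grad} show that $\|K\|_{W^{1,\infty}}$ and $L$ are bounded on $[0,T_*)$. Since $w\le Cp_0^3$, \eqref{dom} and \eqref{decay} give
$$
\int w^2|\nab_{x,p}f|^2\,dp\ls\int p_0^6\,g_R^2\,dp\ls\int p_0^3\,g_R\,dp\ls1.
$$
Thus $\cA$ is bounded on $[0,T_*)$, which contradicts Proposition \ref{prop.local}. Therefore $T_*=\infty$. Uniqueness and the stated regularity are part of Proposition \ref{prop.local}, and \eqref{growth} is \eqref{Kbound}.\qed

\end{document}
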